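# Integral homology of compactified Jacobians of nodal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational homology of a fine compactified Jacobian of a nodal curve is computed by the Cattani–Kaplan–Schmid complex of its dual graph. We prove that the same complex computes the integral homology, and we decide whether this homology can have torsion. It is torsion free when the curve has at most three irreducible components. With four components, every finite abelian group occurs as a direct summand. The proof embeds the homology in a local cohomology module, where the torsion can be read off. It follows that smooth multiplicative quiver varieties, and fibres of Lagrangian fibrations of compact hyperkähler manifolds, can have torsion of any order.

**Contents**

1. Introduction
2. Basic notions on graphs and compactified Jacobians
3. The Cattani–Kaplan–Schmid complex over the integers
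4. From compactified Jacobians to local cohomology
5. Curves with few components

## 1. Introduction

Compactified Jacobians of nodal curves, constructed by Oda and Seshadri [OS], are the basic degenerations of Jacobians. They are also the simplest singular fibres of Hitchin and Beauville–Mukai systems. Let $C$ be a connected projective nodal curve over $\mathbb C$, with normalization $C^\nu$ and dual graph $\Gamma=(V,E)$. Let $\overline J$ be its compactified Jacobian for a general stability parameter.

Migliorini, Shende and Viviani [MSV] showed that the rational cohomology of $\overline J$ is computed by a complex of Cattani, Kaplan and Schmid [CKS]. Its homological form is defined over $\mathbb Z$:
$$\mathcal C(\Gamma)=\bigoplus_{S\subset E,\ \Gamma\setminus S\text{ connected}}\Lambda\big(H_1(\Gamma\setminus S,\mathbb Z)\big)\otimes\Lambda\big(H^1(\Gamma\setminus S,\mathbb Z)\big)[2|S|].$$
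The differential is recalled in Section 2.2. Dancso, McBreen and Shende [DMS] found the same complex for multiplicative quiver varieties with dimension vector $(1,\dots,1)$. Their deletion–contraction sequence was reproved by Sundbo [Su]. Law and Tong [LT] studied the complex through the group cohomology of a periodic hypertoric variety.

The argument of [MSV] rests on the decomposition theorem, so it gives no information on torsion. Two questions remain, and to our knowledge neither has been answered:

- Does $\mathcal C(\Gamma)$ compute the integral homology?
- Is the integral homology torsion free?

The nearby cases suggest that there is no torsion. When $C$ is irreducible, $\overline J$ is homeomorphic to a product of an abelian variety and nodal cubics [DPS]. In general it is glued from smooth toric bundles. The additive counterparts of the varieties of [DMS] are Nakajima quiver varieties, which have torsion free homology [Na].

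The answer to the first question is positive.

**Theorem 1.1** (Theorem 3.4). *There is an isomorphism of graded abelian groups*
$$H_*(\overline J,\mathbb Z)\cong H_*(\operatorname{Pic}^0(C^\nu),\mathbb Z)\otimes H_*(\mathcal C(\Gamma)).$$

The answer to the second is negative, and we determine how many components are needed. Let $\Gamma_a$ be the cycle of length four in which each edge is replaced by $a$ parallel edges.

**Theorem 1.2** (Theorems 5.1 and 5.2, Corollary 5.3).

*i) If $C$ has at most three irreducible components, then $H_*(\overline J,\mathbb Z)$ is torsion free.*

*ii) If $C$ has dual graph $\Gamma_a$, then $\mathbb Z/N$ is a direct summand of $H_{4N-2}(\overline J,\mathbb Z)$ for $2\le N\le a$.*

*iii) Any finite abelian group is a direct summand of $H_*(\overline J,\mathbb Z)$ when $C$ has dual graph $\Gamma_a$ and $a$ is large enough.*

Thus torsion appears already for a stable curve of genus five. Moreover, no finite set of primes accounts for the torsion of all curves with four components.

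For Theorem 1.1 we replace $\overline J$ by a degenerating torus fibration over a real torus. We then show that two diagrams of tori, one in the fibres and one in the base, are formal over $\mathbb Z$. The first formality statement is in the spirit of the work of Franz on smooth toric varieties [Fr].

For Theorem 1.2 we enlarge $\mathcal C(\Gamma)$ by allowing $\Gamma\setminus S$ to be disconnected. Geometrically, this adds the decomposable sheaves, which are fixed by subtori of the torus rescaling the components of $C$. An algebraic form of the Atiyah–Bott lemma [AB] shows that $H_*(\mathcal C(\Gamma))$ injects into the homology of the larger complex. That homology is the local cohomology of a tensor product of ideals of diagonals, one for each edge. Such ideals also describe the equivariant homology of unramified affine Springer fibres [GKM, Ki].

For $\Gamma_a$, this local cohomology contains graded pieces of
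$$H^3_{(y_1,y_2,y_3)}\big(\mathbb Z[y_1,y_2,y_3,w_1,w_2,w_3]/(y_1w_1+y_2w_2+y_3w_3)\big).$$
Singh [Si] discovered that this module has $p$-torsion for every prime $p$. Chan [Ch] showed that it contains every finite abelian group. We reprove the part of their results that we need.

Here is the plan of the paper.

- Section 2 fixes the notation for graphs and complexes, and recalls the toric description of $\overline J$.
- Section 3 proves Theorem 1.1. The fibres are treated in Section 3.1 and the base in Section 3.2.
- Section 4 introduces the larger complex. It is filtered in Section 4.1 and expressed through local cohomology in Section 4.2. Section 4.3 deals with parallel edges.
- Section 5 proves Theorem 1.2 and applies it to quiver varieties and Lagrangian fibrations.

## 2. Basic notions on graphs and compactified Jacobians

### 2.1 Lattices attached to a graph

Let $\Gamma=(V,E)$ be a finite connected graph, possibly with loops and parallel edges. We orient each edge $e$, from $t(e)$ to $h(e)$. Let $W\subset\mathbb Z^V$ be the lattice of vectors with sum zero, and set $\partial e=h(e)-t(e)$. There is an exact sequence
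$$0\to H\to\mathbb Z^E\xrightarrow{\ \partial\ }W\to0,\qquad H=H_1(\Gamma,\mathbb Z).$$
We write $e^*\in H^\vee$ for the coordinate of the edge $e$. For $S\subset E$ we set $H_S=H_1(\Gamma\setminus S,\mathbb Z)\subset H$. Let $\mathcal I$ be the set of those $S$ for which $\Gamma\setminus S$ is connected.

If $S\in\mathcal I$, then $\partial:\mathbb Z^{E\setminus S}\to W$ is onto, so the projection $H\to\mathbb Z^S$ is onto. Therefore
$$(e^*)_{e\in S}\text{ is part of a basis of }H^\vee,\qquad H_S^\vee=H^\vee/\langle e^*:e\in S\rangle.\tag{2.1}$$

### 2.2 Complexes

Complexes are homological and have integer coefficients unless stated otherwise. We write $\Lambda$ for an exterior algebra on generators of degree $1$. We write $D$ for a divided power algebra on generators of degree $2$, with divided powers $\upsilon^{(k)}$.

**Lemma 2.1.** *Let $\epsilon_1,\dots,\epsilon_m$ be part of a basis of a lattice $L$. Give $\Lambda(L)\otimes D(\upsilon_1,\dots,\upsilon_m)$ the differential $d\upsilon_i^{(k)}=\epsilon_i\upsilon_i^{(k-1)}$. Then its projection to $\Lambda(L/\langle\epsilon_1,\dots,\epsilon_m\rangle)$ is a quasi-isomorphism.*

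Proof: By taking tensor products we reduce to $m=1$ and $L=\mathbb Z\epsilon$. There $d$ matches $\upsilon^{(k+1)}$ with $\epsilon\upsilon^{(k)}$, and only $1$ remains. $\Box$

We will often use the following standard fact. Suppose that a chain map respects increasing filtrations which are exhaustive and bounded below. If it is a quasi-isomorphism on the graded pieces, then it is a quasi-isomorphism.

**Definition 2.2.** The Cattani–Kaplan–Schmid complex of $\Gamma$ is
$$\mathcal C(\Gamma)=\bigoplus_{S\in\mathcal I}\Lambda(H_S)\otimes\Lambda(H_S^\vee)\,\upsilon_S,$$
where the symbol $\upsilon_S$ has degree $2|S|$. Its differential is
$$d(\alpha\otimes\beta\,\upsilon_S)=(-1)^{\deg\alpha}\sum_{e\in S}\alpha\otimes(e^*\wedge\beta)\,\upsilon_{S\setminus e}.$$
The map $e^*\wedge:\Lambda(H_S^\vee)\to\Lambda(H_{S\setminus e}^\vee)$ is well defined by (2.1).

### 2.3 The toric description

A parameter $\phi\in W_{\mathbb R}$ is *general* if $\sum_{v\in V'}\phi_v\notin\mathbb Z$ for every nonempty proper subset $V'\subset V$. Fix a general $\phi$, and set
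$$\widetilde B=\{\xi\in\mathbb R^E:\partial\xi=\phi\},\qquad S(\xi)=\{e\in E:\xi_e\in\mathbb Z\}.$$
Since $\phi$ is general, $S(\xi)$ contains no cut of $\Gamma$. Hence $S(\xi)\in\mathcal I$ for all $\xi\in\widetilde B$.

The hyperplanes $\xi_e\in\mathbb Z$ cut $\widetilde B$ into polytopes. Let $\widetilde X$ be the union of their toric varieties, glued along common faces. It carries commuting actions of $T_{\mathbb C}=H^\vee\otimes\mathbb C^*$ and of $H$, which translates the polytopes. Recall that $\operatorname{Pic}^0(C)$ is an extension of $\operatorname{Pic}^0(C^\nu)$ by $T_{\mathbb C}$.

We use the following description, due to Oda and Seshadri [OS, §13]; see also [Al, §2]. After a shift of the parameter, their nondegenerate stability conditions are the general $\phi$. The corresponding fine compactified Jacobian is
$$\overline J=\big(\operatorname{Pic}^0(C)\times^{T_{\mathbb C}}\widetilde X\big)/H.\tag{2.2}$$
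Here $H$ acts on $\widetilde X$ as above, and on $\operatorname{Pic}^0(C)$ by translation through a homomorphism $\rho:H\to\operatorname{Pic}^0(C)$.

Set $B=\widetilde B/H$, and for $S\in\mathcal I$ define
$$B_S=\{\xi\in B:S\subset S(\xi)\},\qquad T_S=H_S^\vee\otimes\mathbb R/\mathbb Z.$$
Let $X=\widetilde X/H$. The moment maps identify $X$ with the quotient of $B\times T_\emptyset$ in which the fibre over $\xi$ is collapsed to $T_{S(\xi)}$.

**Lemma 2.3.** *The space $\overline J$ is homotopy equivalent to $\operatorname{Pic}^0(C^\nu)\times X$.*

Proof: The action of $H$ in (2.2) is free and proper. So $\overline J$ is homotopy equivalent to the associated fibre bundle over $H_{\mathbb R}/H$. Since $\operatorname{Pic}^0(C)$ is connected, $\rho$ can be joined to the trivial homomorphism by a path. Moving along this path does not change the bundle.

As an extension of real Lie groups, $\operatorname{Pic}^0(C)$ splits as $\operatorname{Pic}^0(C^\nu)\times T_{\mathbb C}$. For trivial $\rho$, the quotient (2.2) is therefore $\operatorname{Pic}^0(C^\nu)\times X$. $\Box$

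**Example 2.4.** Let $\Gamma$ be a cycle with $n$ edges. Then $B$ is a circle with $n$ marked points, and $X$ is a ring of $n$ spheres. The complex $\mathcal C(\Gamma)$ is $\Lambda(\mathbb Z^2)\oplus\mathbb Z^n[2]$, and each $\upsilon_e$ maps to a generator of $H^\vee$. Its homology is $\mathbb Z,\mathbb Z,\mathbb Z^n$ in degrees $0,1,2$.

## 3. The Cattani–Kaplan–Schmid complex over the integers

For $k\in\mathbb N^E$, let $S(k)$ be its support, and set $\upsilon^{(k)}=\prod_e\upsilon_e^{(k_e)}$. Let $F=(F_S)_{S\in\mathcal I}$ be a diagram of complexes, with maps $F_S\to F_{S'}$ for $S'\subset S$. Define
$$\operatorname{Tot}(F)=\bigoplus_{S(k)\in\mathcal I}F_{S(k)}\otimes\Lambda(H^\vee)\,\upsilon^{(k)}.$$
The differential combines that of $F$ with $d\upsilon_e^{(j)}=e^*\upsilon_e^{(j-1)}$. It uses the maps of the diagram when the support decreases. Filtering by $\sum_ek_e$, we see that $\operatorname{Tot}$ preserves termwise quasi-isomorphisms.

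### 3.1 The tori in the fibres

Let $C_*$ denote normalized singular chains.

**Lemma 3.1.** *For $S\in\mathcal I$ there are quasi-isomorphisms*
$$\Lambda(H^\vee)\otimes D(\upsilon_e:e\in S)\longrightarrow C_*(T_S)$$
*which commute with the maps induced by inclusions $S\subset S'$.*

Proof: For a lattice $L$, let $\mathfrak B(L)$ be the normalized bar complex of the group $L$. Affine simplices give a quasi-isomorphism $\mathfrak B(L)\to C_*(L_{\mathbb R}/L)$, natural in $L$.

The shuffle product makes $\mathfrak B(L)$ a strictly graded commutative differential algebra with homology $\Lambda(L)$. Every element $z$ of degree two has divided powers $z^{(j)}=z^j/j!$, and $dz^{(j)}=dz\cdot z^{(j-1)}$. For these facts see [Br, Ch. V, §§5–6].

Choose a basis $(b_i)$ of $H^\vee$. Let $\iota:\Lambda(H^\vee)\to\mathfrak B(H^\vee)$ be the algebra map sending $b_i$ to the cycle $[b_i]$. The cycles $\iota(e^*)$ and $[e^*]$ are homologous, so we can choose $z_e$ of degree two with
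$$dz_e=\iota(e^*)-[e^*].$$
For $e\in S$, the image of $[e^*]$ in $\mathfrak B(H_S^\vee)$ is $[0]=0$. Hence the formula
$$\beta\,\upsilon^{(k)}\longmapsto\iota(\beta)\prod_{e\in S}z_e^{(k_e)}$$
defines a chain map to $\mathfrak B(H_S^\vee)$. The choices do not depend on $S$, so these maps are compatible with inclusions.

By (2.1) and Lemma 2.1, the homology of each side is the quotient $\Lambda(H_S^\vee)$ of $\Lambda(H^\vee)$. The map induces the identity on it. $\Box$

**Proposition 3.2.** *The complex $C_*(X)$ is quasi-isomorphic to $\operatorname{Tot}(S\mapsto C_*(B_S))$.*

Proof: Choose a triangulation of $B$, with ordered vertices, in which every $B_S$ is a subcomplex. The set $S(\xi)$ has a constant value $S(\sigma)$ on the interior of a simplex $\sigma$. The space $X$ is the realization of the semi-simplicial space whose space of $p$-simplices is $\coprod_{\dim\sigma=p}T_{S(\sigma)}$.

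Its homology is therefore computed by the total complex of $\bigoplus_\sigma C_*(T_{S(\sigma)})$. By Lemma 3.1 we can replace this with the total complex of
$$\bigoplus_\sigma\Lambda(H^\vee)\otimes D(\upsilon_e:e\in S(\sigma)).$$
A monomial $\upsilon^{(k)}$ occurs in the term of $\sigma$ exactly when $\sigma\subset B_{S(k)}$. Collecting terms by $k$ gives $\operatorname{Tot}$ of the simplicial chain complexes of the $B_S$. $\Box$

### 3.2 The tori in the base

Let $P=\operatorname{Sym}(W)$, placed in degree zero, and let $x_e\in P$ be the element $\partial e$. For every $S\subset E$, consider the Koszul complex
$$K_S=P\otimes\Lambda(\theta_e:e\notin S),\qquad d\theta_e=x_e.$$

**Lemma 3.3.** *On $\mathcal I$, the diagrams $C_*(B_S)$, $K_S$ and $\Lambda(H_S)$ are related by natural termwise quasi-isomorphisms.*

Proof: For $S\in\mathcal I$ we can split $\mathbb Z^{E\setminus S}\cong H_S\oplus W$. This writes $K_S$ as the tensor product of $\Lambda(H_S)$ with the Koszul resolution of $\mathbb Z$ over $P$. So the natural inclusion $\Lambda(H_S)\to K_S$ is a quasi-isomorphism, and $W\subset P$ acts by zero on the homology.

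Set $Y_S=(\mathbb Z^S\times\mathbb R^{E\setminus S})/H$. Since $H\to\mathbb Z^S$ is onto, $Y_S=\mathbb R^{E\setminus S}/H_S$. Inside it, $B_S$ is the image of an affine subspace parallel to $H_S\otimes\mathbb R$. Hence $B_S\hookrightarrow Y_S$ is a homotopy equivalence.

The unit cubes give compatible cell structures on the $Y_S$, with set of vertices $\mathbb Z^E/H=W$. Write $[w]$ for the basis elements of the group ring $\mathbb Z[W]$. The cellular complex of $Y_S$ is the Koszul complex over $\mathbb Z[W]$ on the elements $[\partial e]-1$, for $e\notin S$.

Fix a vertex $v_0$ and set $s_v=[v-v_0]$. The ring map $P\to\mathbb Z[W]$ sending $v-v_0$ to $s_v-1$ is a localization. The inverted elements $1+(v-v_0)$ act as the identity on $H_*(K_S)$. So $K_S\to K_S\otimes_P\mathbb Z[W]$ is a quasi-isomorphism.

This ring map sends $x_e$ to
$$s_{h(e)}-s_{t(e)}=s_{t(e)}\big([\partial e]-1\big).$$
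Rescaling $\theta_e$ by the unit $s_{t(e)}$ identifies $K_S\otimes_P\mathbb Z[W]$ with the cellular complex of $Y_S$. The rescaling does not depend on $S$. $\Box$

### 3.3 The comparison theorem

**Theorem 3.4.** *The complexes $C_*(X)$, $\operatorname{Tot}(K)$ and $\mathcal C(\Gamma)$ are quasi-isomorphic. Consequently*
$$H_*(\overline J,\mathbb Z)\cong H_*(\operatorname{Pic}^0(C^\nu),\mathbb Z)\otimes H_*(\mathcal C(\Gamma)).$$

Proof: By Proposition 3.2 and Lemma 3.3, the first two complexes are quasi-isomorphic to $\operatorname{Tot}(S\mapsto\Lambda(H_S))$. Map this complex onto $\mathcal C(\Gamma)$ as follows. Kill the terms in which some $k_e\ge2$, and on the other terms reduce $\Lambda(H^\vee)$ to $\Lambda(H^\vee_{S(k)})$. This is a chain map.

Filter both sides by the size of the support. On the graded piece with support $S$, all exponents $k_e$ with $e\in S$ are at least one. After lowering them by one, the map becomes that of Lemma 2.1, tensored with $\Lambda(H_S)$. Hence it is a quasi-isomorphism.

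The last statement follows from Lemma 2.3 and the Künneth formula. $\Box$

## 4. From compactified Jacobians to local cohomology

### 4.1 Filtration by partitions of the vertices

We drop the condition $S(k)\in\mathcal I$ from the definition of $\operatorname{Tot}(K)$, and set
$$\mathcal M(\Gamma)=\bigoplus_{k\in\mathbb N^E}K_{S(k)}\otimes\Lambda(H^\vee)\,\upsilon^{(k)}.$$
Let $\mathcal M^m$ be the sum of the terms for which $\Gamma\setminus S(k)$ has at most $m$ connected components. These are subcomplexes, and $\mathcal M^1=\operatorname{Tot}(K)$.

Let $\Pi_m$ be the set of partitions $\pi$ of $V$ into $m$ parts whose induced subgraphs $\Gamma^\pi_1,\dots,\Gamma^\pi_m$ are connected.

**Proposition 4.1.** *The maps $H_*(\mathcal M^{m-1})\to H_*(\mathcal M^m)$ are injective, with cokernel*
$$\bigoplus_{\pi\in\Pi_m}H_*\big(\mathcal C(\Gamma^\pi_1)\otimes\dots\otimes\mathcal C(\Gamma^\pi_m)\big)\otimes U_\pi,$$
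*where each $U_\pi$ is a graded free abelian group.*

Proof: We have $\mathcal M^m/\mathcal M^{m-1}=\bigoplus_{\pi\in\Pi_m}\mathcal G_\pi$, where $\mathcal G_\pi$ collects the terms for which the components of $\Gamma\setminus S(k)$ are the parts of $\pi$. Let $E_\pi$ be the set of edges joining two different parts. These terms are the ones for which $k_e\ge1$ on $E_\pi$ and each $\Gamma^\pi_i\setminus S(k)$ is connected. We lower the exponents on $E_\pi$ by one, which only shifts the degree.

*The graded pieces.* Choose $F\subset E_\pi$ forming a spanning tree on the parts of $\pi$. Then $E_\pi\setminus F\in\mathcal I$. The quotient of $H^\vee$ by the $e^*$ with $e\in E_\pi\setminus F$ is $\bigoplus_iH^1(\Gamma^\pi_i,\mathbb Z)$. In this quotient, $e^*=0$ for $e\in F$.

Let $W_i$ be the lattice $W$ of the graph $\Gamma^\pi_i$, and choose a complement $W'$ to $\bigoplus_iW_i$ in $W$. For $e\in E_\pi\setminus F$, kill $e^*$ and the positive divided powers of $\upsilon_e$. This gives a chain map
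$$\mathcal G_\pi\longrightarrow\bigotimes_i\mathcal M^1(\Gamma^\pi_i)\otimes U_\pi,\qquad U_\pi=\operatorname{Sym}(W')\otimes D(\upsilon_e:e\in F)[2|E_\pi|].\tag{4.1}$$
Filter by the number of factors $\theta$ plus $\sum_{e\notin E_\pi\setminus F}k_e$. Lemma 2.1 applies on the graded pieces, so (4.1) is a quasi-isomorphism. With Theorem 3.4, this computes $H_*(\mathcal G_\pi)$.

*The connecting maps.* Let $u_e$ be the operator which lowers $k_e$ by one, and which is zero when $k_e=0$. It is a chain endomorphism of $\mathcal M(\Gamma)$. It preserves the filtration and each summand $\mathcal G_\pi$.

If $e\in F$, then under (4.1) the operator $u_e$ acts only on $U_\pi$, where it is onto. Every edge of $E_\pi$ belongs to some tree $F$. Hence $u_\pi=\prod_{e\in E_\pi}u_e$ is onto on $H_*(\mathcal G_\pi)$.

On the other hand, $u_\pi$ vanishes on $\mathcal M^{m-1}$, because no support occurring there contains $E_\pi$. The connecting map $H_*(\mathcal G_\pi)\to H_{*-1}(\mathcal M^{m-1})$ commutes with $u_\pi$, so it is zero. $\Box$

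The operator $u_\pi$ plays the role of the equivariant Euler class in the Atiyah–Bott lemma [AB, §13].

### 4.2 Ideals of diagonals

Let $A=\mathbb Z[x,y]$ and $I=(x,y)\subset A$. Consider the two-term complex
$$R=\big[A\theta\to A\cdot1\oplus A\omega\big],\qquad d\theta=x\cdot1+y\,\omega.$$
It is a free resolution of $I$, through $1\mapsto y$ and $\omega\mapsto-x$.

Let $\mathcal O=\operatorname{Sym}(W)\otimes\operatorname{Sym}(W)$. Write $x_e$ and $y_e$ for $\partial e$ in the first and second factors. Let $R_e$ be the base change of $R$ along $(x,y)\mapsto(x_e,y_e)$. Up to isomorphism, it does not depend on the orientation of $e$.

The group $\mathcal D=P\otimes D(W^\vee)$ is an $\mathcal O$-module, with the second factor acting by contraction. Define
$$\mathcal N(\Gamma)=\Big(\bigotimes_{e\in E}R_e\Big)\otimes_{\mathcal O}\mathcal D,$$
where all tensor products are over $\mathcal O$. We give $1,\theta,\omega$ the degrees $0,1,2$. The differential also lowers the number of factors $\theta$ by one, so this number is a second grading on homology.

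Let $y_1,\dots,y_r$ be a basis of the second copy of $W$. Then $D(W^\vee)$ has a basis of inverse monomials $y^{-m}$, $m\in\mathbb N^r$. The operator $y_i$ lowers $m_i$ by one, and gives zero if $m_i=0$. Thus $\mathcal D$ is the only nonzero local cohomology module $H^r_{(y)}(\mathcal O)$. It follows that $\mathcal N(\Gamma)$ computes the local cohomology of $\bigotimes_eR_e$ along $y=0$.

**Proposition 4.2.** *The complexes $\mathcal M(\Gamma)$ and $\mathcal N(\Gamma)$ are quasi-isomorphic.*

Proof: Dualizing $\partial$ gives a split exact sequence
$$0\to W^\vee\to\bigoplus_e\mathbb Z\epsilon_e\to H^\vee\to0,\qquad\epsilon_e\mapsto e^*.$$
By Lemma 2.1, the complex $D(W^\vee)\otimes\Lambda(\epsilon_e:e\in E)$, with differential $\sum_e\epsilon_ey_e$, maps quasi-isomorphically to $\Lambda(H^\vee)$.

Substitute this complex for $\Lambda(H^\vee)$ in the definition of $\mathcal M(\Gamma)$, with $d\upsilon_e^{(j)}=\epsilon_e\upsilon_e^{(j-1)}$. Call the result $\mathcal M'$. Filtering by the number of factors $\theta$ plus $\sum_ek_e$ shows that $\mathcal M'\to\mathcal M(\Gamma)$ is a quasi-isomorphism.

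As a group, $\mathcal M'$ is the tensor product of $\mathcal D$ with one factor for each edge. The factor of $e$ has the basis
$$\theta_e,\qquad\epsilon_e\theta_e,\qquad\upsilon_e^{(j)},\qquad\epsilon_e\upsilon_e^{(j)}\qquad(j\ge0).$$
The differential is
$$\sum_e\Big(x_e\frac{\partial}{\partial\theta_e}+\epsilon_ey_e+\epsilon_eu_e\Big).$$
The tensors having some factor $\upsilon_e^{(j+1)}$ or $\epsilon_e\upsilon_e^{(j)}$, with $j\ge0$, span a subcomplex. The quotient is $\mathcal N(\Gamma)$, with $\omega_e=\epsilon_e\theta_e$.

Filter by the number of factors $\theta$ plus the degree in $D(W^\vee)$. On the graded pieces only $\sum_e\epsilon_eu_e$ survives. In the factor of $e$, it matches $\upsilon_e^{(j+1)}$ with $\epsilon_e\upsilon_e^{(j)}$ and kills $1,\theta_e,\omega_e$. So $\mathcal M'\to\mathcal N(\Gamma)$ is a quasi-isomorphism. $\Box$

**Corollary 4.3.** *The graded group $H_*(\mathcal C(\Gamma))$ embeds in $H_*(\mathcal N(\Gamma))$. Suppose that $H_*(\mathcal C(\Gamma'))$ is torsion free for every connected induced subgraph $\Gamma'\ne\Gamma$. Then the image contains all the torsion of $H_*(\mathcal N(\Gamma))$.*

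Proof: The embedding comes from Theorem 3.4 and Propositions 4.1 and 4.2. Under the hypothesis, the cokernels in Proposition 4.1 are torsion free for $m\ge2$, by the Künneth formula. The quotient $H_*(\mathcal N(\Gamma))/H_*(\mathcal C(\Gamma))$ is an iterated extension of these groups, so it is torsion free. $\Box$

### 4.3 Parallel edges

The ideal $I^a$ has generators $g_k=x^ky^{a-k}$ for $0\le k\le a$, and relations $xg_k-yg_{k+1}$. These give a free resolution $R^{(a)}=[A^a\to A^{a+1}]$. Let $\operatorname{Kos}$ be the Koszul resolution of $\mathbb Z=A/I$.

**Lemma 4.4.** *Let $a\ge1$.*

*i) The multiplication map $I^{\otimes a}\to I^a$ has an $A$-linear section which preserves the degrees in $x$ and $y$.*

*ii) The complex $R^{\otimes a}$ is homotopy equivalent to a direct sum of $R^{(a)}$ and shifted copies of $\operatorname{Kos}$.*

Proof: The resolution $R^{(a)}$ gives $\operatorname{Tor}_1^A(I^a,\mathbb Z)=\mathbb Z^a$, and the higher Tor groups vanish. Tensor the sequence $0\to I\to A\to\mathbb Z\to0$ with $I^a$. We get $\operatorname{Tor}_i^A(I^a,I)=0$ for $i>0$, and an exact sequence
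$$0\to\mathbb Z^a\to I^a\otimes_AI\to I^{a+1}\to0.$$
Define a map in the other direction by
$$x^ky^{a+1-k}\mapsto x^ky^{a-k}\otimes y\quad(k\le a),\qquad x^{a+1}\mapsto x^a\otimes x.$$
It respects the relations of $I^{a+1}$, so it splits the sequence. This proves i) by induction.

For ii), use the same induction in the derived category, together with $\mathbb Z\otimes_AR=\mathbb Z^2\oplus\mathbb Z[1]$. Bounded complexes of free modules which are isomorphic in the derived category are homotopy equivalent. $\Box$

## 5. Curves with few components

### 5.1 At most three components

**Theorem 5.1.** *If $\Gamma$ has at most three vertices, then $H_*(\mathcal C(\Gamma))$ is torsion free.*

Proof: By Corollary 4.3, it is enough to show that $H_*(\mathcal N(\Gamma))$ is torsion free. We use induction on $|V|$. A loop contributes a tensor factor with zero differential, so we can discard loops. The case of one vertex is then clear.

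*Step 1: reduction to powers of ideals.* Apply Lemma 4.4 ii) to each class of parallel edges. This decomposes $\mathcal N(\Gamma)$ into a direct sum, up to homotopy.

Consider a summand with a factor $\operatorname{Kos}$, coming from the class of an edge $e$. The vector $\partial e$ is primitive. Hence $\operatorname{Kos}\otimes_A\mathcal D$ has a single homology module, namely the module $\mathcal D$ attached to $W/\mathbb Z\partial e$. Let $\Gamma'$ be obtained by contracting the whole class of $e$. Up to a shift, the homology of our summand is a direct summand of $H_*(\mathcal N(\Gamma'))$. It is torsion free by induction.

It remains to treat the summand $\mathcal N'$ in which every factor has the form $R^{(a)}$. If $|V|=2$, its homology is $I^a\otimes_{\mathbb Z[y]}D(W^\vee)$, because $I^a$ is free over $\mathbb Z[y]$. This group is free.

*Step 2: the triangle.* Let $|V|=3$, with edge multiplicities $a_1,a_2,a_3\ge0$. With a cyclic orientation we have
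$$\mathcal O=\mathbb Z[x_1,x_2,x_3,y_1,y_2,y_3]\big/\big(\textstyle\sum x_i,\sum y_i\big).$$
The complex $\mathcal N'$ is bigraded by the degrees in $x$ and $y$, and is free of finite rank in each bidegree. So it suffices to prove that, over a field $\Bbbk$, the dimension of its homology in each bidegree does not depend on $\Bbbk$. From now on we extend scalars to $\Bbbk$. Write $\Bbbk[y]=\Bbbk[y_1,y_2]$, and set
$$I_i=(x_i,y_i)\subset\mathcal O,\qquad J(a)=I_1^{a_1}\cap I_2^{a_2}\cap I_3^{a_3}.$$

The external tensor product $I^{a_1}\boxtimes I^{a_2}\boxtimes I^{a_3}$ is a monomial ideal. It is free over $\Bbbk[y_1,y_2,y_3]$, with one generator for each monomial in $x$. Its reduction modulo $\sum y_i$ is therefore free over $\Bbbk[y]$, and embeds in $\Bbbk[y][x_1,x_2,x_3]$. So $\sum x_i$ is injective on this reduction. Let $M$ be its cokernel.

The tensor product over $\mathcal O$ of the three complexes $R^{(a_i)}$ is then a resolution of $M$. Hence the homology of $\mathcal N'$ is $H^*_{(y)}(M)$, up to a fixed shift of the bigrading. The same resolution shows that the Hilbert series of $M$ does not depend on $\Bbbk$.

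In each $x$-degree, $M$ has projective dimension at most one over $\Bbbk[y]$. Hence $H^0_{(y)}(M)=0$. At a point where $y\ne0$, at most one of the $I_i$ is a proper ideal, so the multiplication map $M\to J(a)$ is an isomorphism there. Thus $M\subset J(a)$, and the quotient is supported on $y=0$.

Each $\mathcal O/I_i^{a_i}$ is free over $\Bbbk[y_j]$ for $j\ne i$. So $H^0_{(y)}(\mathcal O/J(a))=0$, and therefore
$$H^0_{(y)}(J(a))=H^1_{(y)}(J(a))=0.$$
In each $x$-degree, $J(a)$ is then a graded free $\Bbbk[y]$-module. We obtain
$$H^1_{(y)}(M)=J(a)/M,\qquad H^2_{(y)}(M)=H^2_{(y)}(J(a)).$$
The bigraded dimensions of both are determined by the Hilbert series of $M$ and $J(a)$.

*Step 3: the Hilbert series of $J(a)$.* The quadric $\Delta=x_1y_2-x_2y_1$ vanishes to order exactly one along each of the three subspaces. Hence
$$J(a)\cap\Delta\mathcal O=\Delta\,J(a'),\qquad a_i'=\max(a_i-1,0).$$
The substitution $x_i=\lambda p_i$, $y_i=\mu p_i$, with $p_1+p_2+p_3=0$, identifies
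$$\mathcal O/\Delta=\bigoplus_d\Bbbk[\lambda,\mu]_d\otimes\Bbbk[p_1,p_2]_d.$$
The $p_i$ are pairwise non-proportional over every field. So the image of $J(a)$ consists of multiples of $p_1^{a_1}p_2^{a_2}p_3^{a_3}$. Conversely, every such multiple in $\mathcal O/\Delta$ comes from $I_1^{a_1}I_2^{a_2}I_3^{a_3}$. By induction on $a_1+a_2+a_3$, the Hilbert series of $J(a)$ does not depend on $\Bbbk$. $\Box$

### 5.2 Four components

For $\alpha\in\mathbb Z_{>0}^3$, consider the graded ring
$$Q(\alpha)=\mathbb Z[t_1,t_2,t_3]/(t_1^{\alpha_1},\,t_2^{\alpha_2},\,t_3^{\alpha_3},\,t_1+t_2+t_3).$$
Write $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. The group $Q(\alpha)_i$ can have torsion only if all the $\alpha_j$ are at most $i$.

**Theorem 5.2.** *The group*
$$\bigoplus_{\alpha}\ \bigoplus_{i,l\ge0,\ i+l\le a}\operatorname{Tors}Q(\alpha)_i$$
*is a direct summand of $H_*(\mathcal C(\Gamma_a))$. The term $(\alpha,i,l)$ lies in degree $2(|\alpha|+l-3)$.*

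Proof: By Theorem 5.1 and Corollary 4.3, the subgroup $H_*(\mathcal C(\Gamma_a))$ contains all the torsion of $H_*(\mathcal N(\Gamma_a))$. A torsion direct summand of the larger group is therefore a direct summand of the smaller one. So it is enough to split the sum of the groups $Q(\alpha)_i$ off $H_*(\mathcal N(\Gamma_a))$.

Orient the graph cyclically, so that
$$\mathcal O=\mathbb Z[x_1,\dots,x_4,y_1,\dots,y_4]\big/\big(\textstyle\sum x_j,\sum y_j\big).$$
The part of $H_*(\mathcal N(\Gamma_a))$ with no factor $\theta$ is the tensor product of $\mathcal D$ with four copies of $I^{\otimes a}$. By Lemma 4.4 i), it has the direct summand
$$Z=\Big(L\big/\big(\textstyle\sum x_j\big)L\Big)\otimes_{\mathbb Z[y_1,\dots,y_4]}D(W^\vee),\qquad L=I^a\boxtimes I^a\boxtimes I^a\boxtimes I^a.$$

This group is graded by the degree $n$ in $x$. For $n\le a$, the $\mathbb Z[y_1,\dots,y_4]$-module $L_n$ is free on the monomials
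$$w^k:=\prod_{j=1}^4x_j^{k_j}y_j^{a-k_j},\qquad k_1+\dots+k_4=n.$$
We identify them with the monomials of degree $n$ in new variables $w_1,\dots,w_4$. Multiplication by $x_j$, from $L_{n-1}$ to $L_n$, becomes multiplication by $y_jw_j$. Hence
$$Z_n=\operatorname{coker}\Big(\sum_{j=1}^4y_jw_j:\ \mathbb Z[w]_{n-1}\otimes D(W^\vee)\longrightarrow\mathbb Z[w]_n\otimes D(W^\vee)\Big).$$

On $D(W^\vee)$ we have $y_4=-y_1-y_2-y_3$. Setting $w_j'=w_j-w_4$, the map becomes
$$y_1w_1'+y_2w_2'+y_3w_3'.$$
Use the basis $(w')^kw_4^l\otimes y^{-m}$, with $k,m\in\mathbb N^3$. The map preserves $l$ and each of the numbers $\alpha_j=k_j+m_j+1$.

For fixed $l$ and $\alpha$, send this basis vector to $t^k$ in $\mathbb Z[t_1,t_2,t_3]/(t_1^{\alpha_1},t_2^{\alpha_2},t_3^{\alpha_3})$. Then $y_jw_j'$ becomes multiplication by $t_j$. We conclude that
$$Z_n=\bigoplus_\alpha\bigoplus_{i+l=n}Q(\alpha)_i\qquad(n\le a).$$

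A basis vector has $n=i+l$ factors $\omega$, and $y^{-m}$ has degree $2(|\alpha|-3-i)$. Its total degree is $2(|\alpha|+l-3)$. $\Box$

**Corollary 5.3.** *Let $C$ have dual graph $\Gamma_a$.*

*i) For $2\le N\le a$, the group $\mathbb Z/N$ is a direct summand of $H_{4N-2}(\overline J,\mathbb Z)$.*

*ii) Let $G=\bigoplus_{l=0}^{s}\mathbb Z/N_l$. If $N_l+l\le a$ for all $l$, then $G$ is a direct summand of $H_*(\overline J,\mathbb Z)$.*

Proof: We have
$$Q(N,2,N)=\mathbb Z[t_1,t_2]/\big(t_1^N,\ t_2^2,\ (t_1+t_2)^N\big).$$
In degree $N$, this ring is generated by $t_1^{N-1}t_2$, with the single relation $Nt_1^{N-1}t_2=0$. Now apply Theorem 5.2 to the terms $\alpha=(N_l,2,N_l)$, $i=N_l$, and use Theorem 3.4. $\Box$

Together with Theorems 3.4 and 5.1, this proves Theorem 1.2.

### 5.3 Examples

**• A curve of genus five.** Take four rational curves arranged in a cycle, with consecutive curves meeting in two points. This is a stable curve of genus five with dual graph $\Gamma_2$. The group $H_6(\overline J,\mathbb Z)$ has a direct summand $\mathbb Z/2$.

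**• Plane partitions.** Let $b_1,b_2,b_3$ be positive integers with sum $b$, and set $\alpha_j=b-b_j$. Consider multiplication by $t_1+t_2+t_3$ on $\mathbb Z[t]/(t_1^{\alpha_1},t_2^{\alpha_2},t_3^{\alpha_3})$, from degree $b-2$ to degree $b-1$. Li and Zanello [LZ] showed that this is a square matrix whose determinant is, up to sign, the number of plane partitions in a $b_1\times b_2\times b_3$ box. By Theorem 5.2, for dual graph $\Gamma_a$ with $a\ge b-1$, the group $H_{4b-6}(\overline J,\mathbb Z)$ has a finite direct summand of exactly this order.

**• Multiplicative quiver varieties.** Consider the multiplicative quiver variety of $\Gamma$ with dimension vector $(1,\dots,1)$ and generic parameter. By [DMS], this smooth affine variety is homotopy equivalent to the space $X$ of Section 2.3. Theorem 3.4 therefore computes its integral homology. This homology is torsion free for quivers with at most three vertices. Every finite abelian group occurs in it for a suitable quiver with four vertices.

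**• Lagrangian fibrations.** For $a\ge2$, take a K3 surface whose Picard lattice is generated by classes $f_1,f_2$ with
$$f_1^2=f_2^2=0,\qquad f_1\cdot f_2=a.$$
There are no classes of square $-2$, so, up to a common sign, $f_1$ and $f_2$ define two elliptic fibrations. The union of two general fibres of each is a nodal curve with dual graph $\Gamma_a$.

Fix an odd Euler characteristic and a generic polarization. The moduli space of stable sheaves supported on curves of class $2f_1+2f_2$ is then a compact hyperkähler manifold with a Lagrangian fibration. The fibre over our curve is $\overline J$. So the fibres of these fibrations realize every finite abelian group, although the total spaces have torsion free cohomology [Ma].

The examples above do not include Hitchin fibres for $GL_n$ over a closed curve of genus at least two. There any two components of a spectral curve meet, so $\Gamma_a$ does not occur. Theorem 3.4 applies to the fibres over nodal spectral curves, but we do not determine their torsion when there are four or more components.
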